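\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\serv}{\mathrm{serv}}
\newcommand{\move}{\mathrm{move}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\old}{\mathrm{old}}

\title{A Tight Randomized Bound for Online Matching\\ with Size-Based Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online min-cost perfect matching with size-based delays (MPMD-Size). Here $m$ requests arrive in an $n$-point metric space, and an algorithm pays for the distances between the requests it matches and, at each step, for a monotone function of the number of requests still waiting. Gan, Sun and Umboh (2026) placed the randomized competitive ratio between $\Omega(n)$ and $O(n^2)$ and left the gap open. We show that the ratio is $\Theta(n)$ on every $n$-point metric.

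The upper bound needs neither an additive constant nor advance knowledge of the metric: our algorithm is $O(k)$-competitive, where $k\le\min\{n,m\}$ is the number of distinct request locations. This also improves the $O(m^4)$ bound of Deryckere and Umboh (APPROX/RANDOM 2023) to $O(m)$. The proof uses no tree embedding. It rests on a convex--concave potential built from random perturbations of the set of pending requests at all distance scales. It also shows that metrical task systems on any weighted $q$-dimensional Hamming cube have randomized competitive ratio $\Theta(q)$.
\end{abstract}

\section{Introduction}

In an online problem with delay, an algorithm may postpone a request in the hope of serving it more cheaply later, but it is charged for the wait. A central example is Min-Cost Perfect Matching with Delay (MPMD), introduced by Emek, Kutten and Wattenhofer~\cite{EKW}. Requests appear over time at points of a metric space and must be paired up. Each pair has a \emph{connection cost}, the distance between its two requests, and unmatched requests generate a \emph{delay cost}. A game server, for instance, must decide whether to pair two players of different strength now or keep them waiting for better opponents.

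\paragraph{Delay costs.}
In most models each request pays a function of its own waiting time. In the \emph{size-based} model of Deryckere and Umboh~\cite{DU}, the charge at each step is instead a non-decreasing function of the number of waiting requests. This function may change arbitrarily from step to step, and it is revealed only when the step begins. We call this problem MPMD-Size.

\paragraph{Competitive ratios: $n$, $m$ and $k$.}
Known bounds depend either on the number $n$ of points or on the number $m$ of requests. The randomized bound in terms of $n$ assumes that the metric is given in advance, while the bound in terms of $m$ does not. We treat both settings through the number $k$ of distinct points at which requests arrive. Clearly $k\le\min\{n,m\}$.

\subsection{Our Contributions}

Gan, Sun and Umboh~\cite{GSU} proved that on every $n$-point metric the deterministic competitive ratio of MPMD-Size is $\Theta(2^n)$, and the randomized ratio against an oblivious adversary is $\Omega(n)$ and $O(n^2)$. We close the remaining gap. For a solution $\SOL$, let $\SOL^{\con}$ and $\SOL^{\del}$ be its connection and delay costs.

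\begin{theorem}\label{thm:known}
There is an absolute constant $C$ such that, for every $n$-point metric and every $\eps\in(0,1]$, some randomized online algorithm for MPMD-Size has expected cost at most
\[
(1+\eps)\,\SOL^{\del}+\frac{Cn}{\eps}\,\SOL^{\con}
\]
on every input and for every offline solution $\SOL$.
\end{theorem}

Together with the lower bound of~\cite{GSU}, this determines the ratio.

\begin{corollary}\label{cor:tight}
The randomized competitive ratio of MPMD-Size is $\Theta(n)$ on each $n$-point metric.
\end{corollary}

The algorithm of Theorem~\ref{thm:known} is given the metric. Our second theorem removes this assumption, and allows the metric to be infinite.

\begin{theorem}\label{thm:unknown}
There is a randomized online algorithm for MPMD-Size that sees only the distances between requests that have already arrived, and whose expected cost is at most $O(k)$ times the optimum, with no additive term. Here $k$ is the number of distinct request locations, and it is not known to the algorithm.
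\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Setting & Previous bounds & This paper\\
\midrule
Known metric & $\Omega(n)$ and $O(n^2)$ \cite{GSU} & $\Theta(n)$\\
Unknown metric & $O(m^4)$ \cite{DU} & $O(k)$, where $k\le\min\{n,m\}$\\
\bottomrule
\end{tabular}
\caption{Randomized competitive ratios for MPMD-Size. The lower bound is that of~\cite{GSU}.}
\end{table}

\subsection{Our Techniques}

We start from the encoding in~\cite{GSU} of MPMD-Size as a metrical task system (MTS) whose $2^{n-1}$ states are the even subsets of the metric. The $O(n^2)$ bound comes from the general $O(\log^2N)$ bound for MTS with $N$ states. That bound cannot be improved in general~\cite{BCR}, so we have to use the structure of the states. They form a group under symmetric difference, and their distance is invariant under translation.

\paragraph{Noise at every scale.}
For each scale $2^i$ we construct a random even set. It toggles nearby pairs of points freely and distant pairs rarely, and it has two properties. First, its expected matching cost divided by $2^i$ sums to $O(n)$ over \emph{all} scales. Second, translating it by a pair at distance $d$ changes its log-probabilities by amounts whose sum over the scales, weighted by $2^i$, is $O(d)$.

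\paragraph{A convex--concave potential.}
Think of a distribution $\mu$ as a belief about the state of the offline solution. An algorithm whose distribution lies below $(1+\eps)\mu$ pays almost the same delay as that solution. The difficulty is to stay below $(1+\eps)\mu$ while moving little. Adding the noise to $\mu$ one scale at a time gives a flow in a layered network. The algorithm keeps its own flow, which may exceed this one by a small slack at each scale, and a penalty function pays for its corrections. Adding entropies of the perturbed beliefs makes the potential concave in $\mu$. The first property of the noise lets us choose entropy coefficients $O(n2^i/\eps)$ with total slack $\eps$. The second then makes the potential $O(n/\eps)$-Lipschitz in $\mu$. Finally, the minimax theorem eliminates the belief.

\paragraph{Unknown metrics.}
The noise is built online, and a new point only adds independent noise. By the data processing inequality, this does not increase the mutual informations that make up the entropy term. We can therefore carry that term over whenever a point appears, and reset the rest at a cost of the order of the optimum.

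\subsection{Related Works}

\paragraph{Request-wise delays.}
For linear delay the randomized ratio is $O(\log n)$~\cite{ACK}. Concave delays were studied by Azar, Ren and Vainstein~\cite{ARV}, and convex delays by Liu et al.~\cite{LPWW} and in~\cite{GSU}. Azar et al.~\cite{AGLSU} recently treated non-identical, noncrossing delay functions.

\paragraph{Size-based delays.}
Deryckere and Umboh~\cite{DU} introduced the model and the first reduction to MTS. They also used guess-and-double on the optimum to remove additive terms, as we do in Section~\ref{sec:unknown}. The parity encoding and the converse reduction are due to~\cite{GSU}. Their $\Omega(n)$ bound combines the latter with the $\Omega(\log N)$ bound of Bubeck, Coester and Rabani~\cite{BCR}, which holds for MTS on every $N$-point metric.

\paragraph{Metrical task systems.}
MTS was defined by Borodin, Linial and Saks~\cite{BLS}, and the $O(\log^2N)$ bound is due to Bubeck et al.~\cite{BCLL}. Several of our ingredients have precedents. Guarantees that separate service from movement appear in Blum and Burch~\cite{BB} and Coester and Lee~\cite{CL}. Shifted and multiscale entropies are used in~\cite{BCLL,CL}. Ebrahimnejad and Lee~\cite{EL} replace the tree by flows in a layered network, and obtain $O(\log^2N)$ on general metrics. The recent $k$-server preprint~\cite{OAI} keeps an allocation on a tree below a multiple of the posterior of a hidden optimum, controls it by concave potentials, and concludes by minimax; our view of $\mu$ as a belief is the same. The split into low-degree points and hubs in Section~\ref{sec:noise} is familiar from sparse spanner constructions~\cite{ACIM}.

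\paragraph{Paper organization.}
Section~\ref{sec:prelim} gives the definitions and the reduction to MTS. Section~\ref{sec:noise} constructs the noise. Sections~\ref{sec:known} and~\ref{sec:unknown} prove Theorems~\ref{thm:known} and~\ref{thm:unknown}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{MPMD-Size.}
Let $(V,d)$ be a metric space. At each step $t=1,\dots,T$, finitely many requests arrive and a non-decreasing function $f_t:\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$ is revealed. The algorithm matches some pairs of pending requests, paying their distances, and then pays $f_t(\text{number of pending requests})$. It does not know $T$. The total number of requests is even, and after step $T$ every solution must match whatever remains. Our upper bounds also hold without this closing requirement, on every prefix of the input: omit the distances to $R_T$ below.

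\paragraph{The state space.}
For a finite $U\subseteq V$, let $\K^U$ be the group of even subsets of $U$ under symmetric difference, written $+$. Put $[u,v]=\{u\}+\{v\}$. Let $\|x\|$ be the cost of a min-cost perfect matching on $x$, and let $D(x,y)=\|x+y\|$. A multiset of pairs with sum $x$ contains edge-disjoint paths that pair up the points of $x$. By the triangle inequality, $\|x\|$ is therefore the least total length of such a multiset. In particular $\|\cdot\|$ is subadditive and $D$ is a metric. We will use the following fact.
\begin{quote}
$(*)$ Every element of the subgroup generated by the edges of a graph on $U$ is a sum of distinct edges of any given spanning forest of that graph. Its norm is thus at most the length of the forest.
\end{quote}

We write $\Delta(S)$ for the distributions on $S$, $\one_x$ for the point mass at $x$, $*$ for convolution, and $W$ for the transportation distance with respect to $D$.

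\paragraph{Reduction to MTS.}
A \emph{trajectory} is a sequence of states $x_0=\varnothing,x_1,\dots,x_T$. Given non-negative cost functions $c_t$, put
\[
\serv(x)=\sum_t c_t(x_t),\qquad \move(x)=\sum_t D(x_{t-1},x_t).
\]
In MTS, $x_t$ must be chosen knowing only $c_1,\dots,c_t$, and the cost is $\serv(x)+\move(x)$.

For an MPMD-Size input, let $V_t$ be the set of locations requested up to step $t$, and let $R_t\subseteq V_t$ consist of those requested an odd number of times. Set $c_t(x)=f_t(|R_t+x|)$. The next lemma is the reduction of~\cite{GSU}. We include a proof to account for the closing step.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item[(i)] Every solution $\SOL$ gives a trajectory $y$ with $y_t\in\K^{V_t}$, $\serv(y)\le\SOL^{\del}$ and $\move(y)+D(y_T,R_T)\le\SOL^{\con}$.
\item[(ii)] Every trajectory $x$ can be converted online into a solution of cost at most $\serv(x)+\move(x)+D(x_T,R_T)$. Step $t$ of the conversion uses only distances within $V_t\cup x_t$.
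\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y_t$ be the sum of $[u,v]$ over the matches made by $\SOL$ up to step $t$, where $u,v$ are the matched locations. Each point of $R_t+y_t$ holds a pending request, which gives the first inequality. Subadditivity gives the second.

(ii) Let $z_t$ be the same sum for the solution being built. At step $t$, first match co-located requests at no cost. This leaves one request at each point of $R_t+z_{t-1}$. Take a min-cost perfect matching on $z_{t-1}+x_t$, and execute those of its pairs that have a pending request at both ends. The other pairs form a perfect matching $J$ on $z_t+x_t$. Hence the connection cost of this step plus $D(z_t,x_t)$ is at most
\[
D(z_{t-1},x_t)\le D(z_{t-1},x_{t-1})+D(x_{t-1},x_t).
\]
The pairs of $J$ are disjoint, and each has at most one end in the pending set $R_t+z_t$. Adding them to this set yields $R_t+x_t$ and cannot decrease its size. So the delay cost is at most $c_t(x_t)$. Closing costs $D(z_T,R_T)\le D(z_T,x_T)+D(x_T,R_T)$. Summing proves the claim.
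\end{proof}

\section{Multiscale Noise on the State Space}\label{sec:noise}

For a distribution $\kappa$ on $\K^U$ and $g\in\K^U$, let $\lambda(\kappa,g)$ be the least $\lambda\ge0$ such that $\kappa(z+g)\le e^{\lambda}\kappa(z)$ for all $z$, or $\infty$ if there is none. Directly from the definition,
\begin{equation}\label{eq:lambda}
\lambda(\kappa,g+g')\le\lambda(\kappa,g)+\lambda(\kappa,g'),\qquad
\lambda(\kappa*\kappa',g)\le\lambda(\kappa,g).
\end{equation}

\begin{lemma}\label{lem:noise}
To every finite ordered set $U\subseteq V$ with $|U|\ge2$ one can assign distributions $\kappa_i$ on $\K^U$, for $i\in\mathbb Z$, that depend only on the distances in $U$ and satisfy the following.
\begin{enumerate}
\item[(N1)] $\sum_i2^{-i}\,\E_{z\sim\kappa_i}\|z\|\le122\,|U|$.
\item[(N2)] $\sum_i2^i\lambda(\kappa_i,g)\le48\,\|g\|$ for every $g\in\K^U$. In particular, each $\kappa_i$ has full support.
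\item[(N3)] Appending points to $U$ replaces each $\kappa_i$ by its convolution with some distribution.
\item[(N4)] If $2^i\ge\diam U$, then $\kappa_i$ is uniform.
\end{enumerate}
\end{lemma}

\subsection{Construction of the Noise}

Fix $i$. Scan $U$ in order, and put a point into the \emph{net} if its distance to every earlier net point exceeds $2^i$. Every point of $U$ is then within $2^i$ of a net point.

For each integer $s\ge1$ with $2^{i+s-1}<\diam U$, put $\tau=2^{i+s+1}$ and make the following definitions. Two distinct net points are \emph{neighbours} if their distance is at most $\tau$. Let $M_{i,s}$ be the number of net points that have a neighbour. For a net point $u$, let $S(u)$ consist of its first $4^s$ neighbours in the order of $U$, or all of them if there are fewer. Call $u$ \emph{full} if $|S(u)|=4^s$.

Consider the full points in the order in which they become full during the scan, breaking ties by the order of $U$. Declare $u$ a \emph{hub} if $S(u)$ is disjoint from $S(h)$ for every earlier hub $h$. Then there are at most $M_{i,s}/4^s$ hubs, and for every full $u$ there is a hub $h$, possibly $u$ itself, with $S(u)\cap S(h)\ne\varnothing$.

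Let $\kappa_i$ be the law of the sum of the following independent terms.
\begin{enumerate}
\item[(a)] A uniform element of the subgroup generated by all $[u,v]$ with $u,v\in U$ and $d(u,v)\le2^i$.
\item[(b)] For each $s$, each net point $u$ and each $v\in S(u)$, a term that equals $[u,v]$ with probability $16^{-s}$ and $\varnothing$ otherwise.
\item[(c)] For each $s$, a uniform element of the subgroup generated by all $[h,h']$, where $h,h'$ are hubs with $d(h,h')\le5\tau$.
\end{enumerate}

\subsection{Analysis of the Noise}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Term (a) gives (N4). When points are appended, the net, the range of $s$, the sets $S(u)$ and the sets of hubs can only grow. So new independent terms appear and the subgroups in (a) and (c) grow. The uniform law on a subgroup is unchanged by convolution with the uniform law on a smaller subgroup. This proves (N3).

\smallskip\noindent\emph{Proof of (N1).}
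Let $\mathcal T$ be a minimum spanning tree of $U$. For any threshold, the edges of $\mathcal T$ of length at most the threshold form a spanning forest of the graph of all pairs within that distance. By $(*)$, term (a) has norm at most the total length of the edges $e\in\mathcal T$ with $d(e)\le2^i$. For each $s$, the terms (b) have total expected norm at most $M_{i,s}4^s16^{-s}\tau$. By $(*)$, the term (c) has norm at most $5\tau M_{i,s}4^{-s}$. Therefore
\begin{equation}\label{eq:length}
2^{-i}\,\E_{z\sim\kappa_i}\|z\|\le\sum_{e\in\mathcal T:\ d(e)\le2^i}\frac{d(e)}{2^i}+12\sum_s2^{-s}M_{i,s}.
\end{equation}

To bound $M_{i,s}$, delete from $\mathcal T$ the edges longer than $\tau$. Every net point with a neighbour lies in a component containing $j\ge2$ net points. Walk around such a component, using each edge twice. In the metric $\min\{d,2^i\}$, distinct net points are at distance $2^i$, so the walk has length at least $j2^i$. It follows that
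\[
M_{i,s}\le2\sum_{e\in\mathcal T:\ d(e)\le2^{i+s+1}}\min\Bigl\{1,\frac{d(e)}{2^i}\Bigr\}.
\]
For a fixed edge $e$, the ratios $d(e)/2^i$ with $2^i\ge d(e)$ sum to at most $2$, and exactly $s+1$ integers $i$ satisfy $2^i<d(e)\le2^{i+s+1}$. Hence $\sum_iM_{i,s}\le2(s+3)|U|$. Since $\sum_{s\ge1}2^{-s}(s+3)=5$, summing~\eqref{eq:length} over $i$ gives at most $(2+120)|U|$.

\smallskip\noindent\emph{Proof of (N2).}
By~\eqref{eq:lambda}, it suffices to treat $g=[u,v]$ with $u\ne v$. Also by~\eqref{eq:lambda}, each generator in (a) or (c) has $\lambda(\kappa_i,\cdot)=0$, and each pair in (b) has $\lambda(\kappa_i,\cdot)\le s\ln16$.

Let $l$ be the integer with $2^{l-1}<d(u,v)\le2^l$. For $i\ge l$ we have $\lambda(\kappa_i,g)=0$. For $i<l$, put $s=l-i$, which is in the allowed range. Choose net points $u',v'$ within $2^i$ of $u,v$, respectively. Then $\lambda(\kappa_i,g)\le\lambda(\kappa_i,[u',v'])$ and $d(u',v')\le2^{i+s}+2^{i+1}\le\tau$.

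If $u'=v'$, then $\lambda(\kappa_i,g)=0$. Otherwise $u'$ and $v'$ are neighbours. If one of them is not full, then $[u',v']$ occurs in (b). If both are full, choose hubs $h,h'$ and points $z\in S(u')\cap S(h)$ and $z'\in S(v')\cap S(h')$. Then $d(h,h')\le5\tau$ and
\[
[u',v']=[u',z]+[h,z]+[h,h']+[h',z']+[v',z'].
\]
The middle term is a generator in (c) or is empty, and the other four occur in (b). In all cases $\lambda(\kappa_i,g)\le4s\ln16\le12s$. Thus
\[
\sum_i2^i\lambda(\kappa_i,g)\le12\cdot2^l\sum_{s\ge1}s2^{-s}=24\cdot2^l\le48\,d(u,v).\qedhere
\]
\end{proof}

\section{MPMD-Size on a Known Metric}\label{sec:known}

We first define the potential and establish its properties, and then derive the algorithm. The definition allows distances to be capped, which is needed only in Section~\ref{sec:unknown}.

\subsection{Construction of the Potential}

Fix a finite ordered set $U$ with $|U|\ge2$ and write $\Gamma=\K^U$. Let $\ell(x)$ be $\|x\|$, or the minimum of $\|x\|$ and a positive constant. In either case $\ell(x+y)$ is a metric on $\Gamma$. Fix $\eps\in(0,1]$, $A>0$, and integers $b<L-1$. For $b<i<L$ take $\kappa_i$ from Lemma~\ref{lem:noise}, and in this section let $\kappa_L$ be the uniform distribution. Put
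\[
r_i=\E_{z\sim\kappa_i}\ell(z)>0,\qquad \delta=\min_z\kappa_{b+1}(z)>0.
\]

\begin{definition}
These parameters are \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\sum_{i=b+1}^L2^{-i}r_i\le\eps A$, and
\item[(A2)] $2^{b+1}\bigl(1+\ln(1+1/\delta)\bigr)$ is at most the least distance between distinct points of $U$.
\end{enumerate}
\end{definition}

Condition (A2) holds for all sufficiently negative $b$. Indeed, $\ln(1/\delta)\le\ln|\Gamma|+\max_g\lambda(\kappa_{b+1},g)$, and (N2) implies $2^i\lambda(\kappa_i,g)\to0$ as $i\to-\infty$. Assume from now on that the parameters are admissible. Define the \emph{slacks} and \emph{thresholds}
\[
a_i=\frac{r_i}{A2^i}\quad(b<i\le L),\qquad
\theta_i=1+\sum_{j=i+1}^La_j\quad(b\le i\le L).
\]
By (A1), $1=\theta_L\le\theta_i\le1+\eps\le2$ and $a_i\le1$.

\paragraph{Flows.}
Consider the network with vertices $(i,x)$ for $b\le i\le L$ and $x\in\Gamma$. For all $b<i\le L$ and $x,y\in\Gamma$, it has an arc $e=(i,x,y)$ from $(i,y)$ down to $(i-1,x)$, of length $\ell_e=\ell(x+y)$. A \emph{flow} $p$ assigns non-negative values to the arcs so that every vertex of the top layer $L$ emits $1/|\Gamma|$ and flow is conserved in the intermediate layers. Let $\pi p\in\Delta(\Gamma)$ be the distribution that arrives in the bottom layer $b$, and put $|p-p'|=\sum_e\ell_e|p_e-p'_e|$.

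\begin{lemma}\label{lem:transport}
If $\pi p$ and $\pi p'$ are supported on a set on which $\ell(x+y)=D(x,y)$, then $W(\pi p,\pi p')\le|p-p'|$.
\end{lemma}

\begin{proof}
If $\varphi$ is $1$-Lipschitz for the metric $\ell(x+y)$, conservation of flow gives
\[
\langle\varphi,\pi p-\pi p'\rangle=\sum_{e=(i,x,y)}(p_e-p'_e)(\varphi(x)-\varphi(y))\le|p-p'|.
\]
The claim follows by Kantorovich duality.
\end{proof}

\paragraph{The penalty.}
Put $\sigma_b=\one_\varnothing$ and $\sigma_i=\kappa_{b+1}*\dots*\kappa_i$. For $\mu\in\Delta(\Gamma)$, let $\nu_i=\mu*\sigma_i$. Then $\nu_b=\mu$, $\nu_L$ is uniform, and $\nu_i\ge\delta$ pointwise for $i>b$. Set $\delta_{b+1}=\delta$ and $\delta_i=0$ for $i>b+1$. The arc $e=(i,x,y)$ has \emph{capacity} and \emph{width}
\[
u_e=\theta_{i-1}\,\nu_{i-1}(x)\,\kappa_i(x+y),\qquad
s_e=\frac{a_i}3\bigl(\nu_{i-1}(x)+\delta_i\bigr)\kappa_i(x+y)>0.
\]
Let $h(\xi)=(\xi+\frac12)^2$ on $[-1,0]$, and $h(\xi)=|\xi+\frac12|-\frac14$ elsewhere. This function is convex and $C^1$. It has slope $1$ on $[0,\infty)$ and slope $-1$ on $(-\infty,-1]$, and it satisfies
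\[
0\le h(\xi)\le|\xi|+1,\qquad |h'(\xi)|\le1,\qquad |h(\xi)-\xi h'(\xi)|\le1.
\]
The \emph{penalty} of a flow $p$ with respect to $\mu$ is
\[
\Psi(p,\mu)=\sum_e\ell_e\,s_e\,h\Bigl(\frac{p_e-u_e}{s_e}\Bigr)\ge0.
\]

\paragraph{The entropy term.}
For $\eta\ge0$, let $H_\eta(\nu)=-\sum_x(\nu(x)+\eta)\ln(\nu(x)+\eta)$. Define
\[
I_i(\mu)=H_{\delta_i}(\nu_{i-1})-H_{\delta_i}(\sigma_{i-1}),\qquad
\mathcal I(\mu)=24A\sum_{i=b+1}^L2^iI_i(\mu).
\]
For $i>b+1$, $I_i(\mu)$ is the mutual information between $X$ and $X+Z$, where $X\sim\mu$ and $Z\sim\sigma_{i-1}$ are independent. Both $I_{b+1}$ and $H_0-I_{b+1}$ are concave and vanish at point masses, so both are non-negative. Thus $0\le I_i\le\ln|\Gamma|$ for all $i$, and $\mathcal I$ vanishes at point masses. The \emph{potential} is
\[
F(p,\mu)=\Psi(p,\mu)+\mathcal I(\mu)\ge0.
\]

\subsection{Properties of the Potential}

We first show that the penalty pays for bringing the algorithm below $(1+\eps)\mu$.

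\begin{lemma}\label{lem:repair}
For every flow $p$ and every $\mu\in\Delta(\Gamma)$ there is a flow $p'$ with $\pi p'\le(1+\eps)\mu$ pointwise and
\[
|p-p'|+F(p',\mu)\le F(p,\mu).
\]
\end{lemma}

\begin{proof}
The flows $p'$ that satisfy the displayed inequality form a compact set containing $p$. Choose one that minimizes the total excess $\sum_e\max\{p'_e-u_e,0\}$. Call a vertex $(i,x)$ \emph{congested} if the flow of $p'$ through it exceeds $\theta_i\nu_i(x)$. It suffices to show that no bottom vertex is congested.

No top vertex is congested. The capacities of the arcs entering $(i,x)$, for $i<L$, sum to $\theta_i\nu_i(x)$. So a congested vertex has an entering arc with $p'_e>u_e$. For a vertex $(i,y)$ with $i>b$, we have $\delta_i\le\nu_i(y)$, and therefore
\[
\sum_{e\text{ leaving }(i,y)}(u_e-s_e)=\theta_{i-1}\nu_i(y)-\frac{a_i}3\bigl(\nu_i(y)+\delta_i\bigr)>\theta_i\nu_i(y).
\]
So if this vertex is not congested, it has a leaving arc with $p'_e<u_e-s_e$.

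Suppose that some bottom vertex is congested, and start a walk there. From a congested vertex, go up an entering arc with $p'_e>u_e$. From an uncongested vertex above the bottom layer, go down a leaving arc with $p'_e<u_e-s_e$. The walk either reaches an uncongested bottom vertex or repeats a vertex. We obtain a simple path between two bottom vertices, or a simple cycle. In both cases some arc is traversed upwards, and no arc is traversed in both directions.

Along this path or cycle, decrease the flow by a small $\eta>0$ on the arcs traversed upwards, and increase it by $\eta$ on the others. The result $p''$ is a flow. The slope of $h$ is $1$ on the decreased arcs and $-1$ on the increased arcs, so $F(p'',\mu)=F(p',\mu)-|p'-p''|$. By the triangle inequality, $p''$ also satisfies the displayed inequality. Its total excess is strictly smaller, a contradiction.
\end{proof}

\begin{lemma}\label{lem:concave}
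The function $F$ is continuous, convex in $p$, and concave in $\mu$.
\end{lemma}

\begin{proof}
Only concavity needs proof. Fix $i$ and $x$, and write $v=\nu_{i-1}(x)+\delta_i>0$, which is affine in $\mu$. For an arc $e=(i,x,y)$, abbreviate $\kappa=\kappa_i(x+y)$ and $\theta=\theta_{i-1}$. Then
\[
s_e\,h\Bigl(\frac{p_e-u_e}{s_e}\Bigr)=\frac{a_i\kappa}3\,v\,h\Bigl(\frac Pv-\frac{3\theta}{a_i}\Bigr),
\qquad P=\frac{3(p_e+\theta\delta_i\kappa)}{a_i\kappa}\ge0.
\]
This is a $C^1$ and piecewise $C^2$ function of $v$, with second derivative $\frac{a_i\kappa}{3}\frac{P^2}{v^3}h''$. Where $h''\ne0$, we have $h''=2$ and $P/v\le3\theta/a_i$. So the second derivative is at most $6\theta^2\kappa/(a_iv)\le24\kappa/(a_iv)$.

Multiplying by $\ell_e$ and summing over $y$ gives at most $24r_i/(a_iv)=24A2^i/v$. The corresponding term $-24A2^i\,v\ln v$ of $\mathcal I$ has second derivative $-24A2^i/v$. Hence, up to a constant, $F(p,\cdot)$ is a sum over $(i,x)$ of concave functions of $v$.
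\end{proof}

\begin{lemma}\label{lem:lip}
Let $\alpha=3000A$. Then $|F(p,\mu)-F(p,\mu')|\le\alpha\,W(\mu,\mu')$ for all $p,\mu,\mu'$.
\end{lemma}

\begin{proof}
We show that, at every $\mu$ and for all $x\in\Gamma$ and $g\ne\varnothing$, the partial derivatives of $F$ with respect to $\mu(x)$ and $\mu(x+g)$ differ by at most $\alpha\|g\|$. The lemma follows by integrating along the segment from $\mu$ to $\mu'$ and using an optimal coupling.

Let $G_i(x)$ be the derivative, with respect to $\nu_{i-1}(x)$, of the terms of $\Psi$ belonging to the arcs $(i,\cdot,\cdot)$. Since $|h'|\le1$ and $|h-\xi h'|\le1$,
\[
|G_i(x)|\le(\theta_{i-1}+a_i/3)\,r_i\le3A2^i.
\]
By the chain rule,
\[
\frac{\partial F}{\partial\mu(x)}=\sum_{i=b+1}^L\sum_z\sigma_{i-1}(z)\Bigl[G_i(x+z)-24A2^i\bigl(1+\ln(\nu_{i-1}(x+z)+\delta_i)\bigr)\Bigr].
\]
We bound the change in the $i$-th summand when $x$ is replaced by $x+g$.

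Let $i>b+1$ and put $\lambda=\lambda(\kappa_{i-1},g)$. Both $\sigma_{i-1}$ and $\nu_{i-1}$ have $\kappa_{i-1}$ as a convolution factor. By~\eqref{eq:lambda}, translation by $g$ changes their logarithms by at most $\lambda$. In particular, $|\sigma_{i-1}(z)-\sigma_{i-1}(z+g)|\le\lambda(\sigma_{i-1}(z)+\sigma_{i-1}(z+g))$, and these differences sum to at most $2\lambda$. So the part involving $G_i$ changes by at most $6A2^i\lambda$, and the logarithmic part by at most $24A2^i\lambda$. By (N2), the total over these $i$ is at most
\[
60A\sum_{j=b+1}^{L-1}2^j\lambda(\kappa_j,g)\le2880A\|g\|.
\]
For $i=b+1$, the change is at most $A2^{b+1}\bigl(6+24\ln(1+1/\delta)\bigr)$. By (A2), this is at most $24A\|g\|$.
\end{proof}

\subsection{From the Potential to an Algorithm}

For a non-empty $S\subseteq\Gamma$ and a function $w:S\to\mathbb R$, define
\[
\Lambda(p,w)=\max_{\mu\in\Delta(S)}\bigl[F(p,\mu)-\langle w,\mu\rangle\bigr].
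\]
For $B\subseteq\Gamma$, let $\mathcal F_B$ be the compact convex set of flows $p$ with $\pi p\in\Delta(B)$. The next lemma describes one step of the algorithm. In it, $w$ plays the role of a weighted work function.

\begin{lemma}\label{lem:step}
Let $\varnothing\ne S\subseteq B\subseteq\Gamma$, $w:S\to\mathbb R$ and $c:B\to\mathbb R_{\ge0}$. For $x\in B$ put
\begin{equation}\label{eq:work}
w'(x)=(1+\eps)c(x)+\min_{y\in S}\bigl[w(y)+\alpha D(x,y)\bigr].
\end{equation}
Then for every $p\in\mathcal F_B$,
\begin{equation}\label{eq:step}
\min_{p'\in\mathcal F_B}\bigl[\,|p-p'|+\langle c,\pi p'\rangle+\Lambda(p',w')\bigr]\le\Lambda(p,w).
\end{equation}
\end{lemma}

\begin{proof}
The left side is the minimum over $p'\in\mathcal F_B$ of the maximum over $\mu\in\Delta(B)$ of
\[
Q(p',\mu)=|p-p'|+\langle c,\pi p'\rangle+F(p',\mu)-\langle w',\mu\rangle.
\]
By Lemma~\ref{lem:concave}, $Q$ is continuous and convex--concave on a product of compact convex sets. By the minimax theorem, it suffices to find for each $\mu$ a flow $p'\in\mathcal F_B$ with $Q(p',\mu)\le\Lambda(p,w)$.

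Take $p'$ from Lemma~\ref{lem:repair}. It lies in $\mathcal F_B$ because $\pi p'\le(1+\eps)\mu$. For $x\in B$, let $y_x$ attain the minimum in~\eqref{eq:work}, and let $\mu'\in\Delta(S)$ be the image of $\mu$ under $x\mapsto y_x$. Then
\begin{align*}
Q(p',\mu)&\le F(p,\mu)+(1+\eps)\langle c,\mu\rangle-\langle w',\mu\rangle\\
&=F(p,\mu)-\alpha\sum_x\mu(x)D(x,y_x)-\langle w,\mu'\rangle\\
&\le F(p,\mu')-\langle w,\mu'\rangle\le\Lambda(p,w),
\end{align*}
where the second inequality is Lemma~\ref{lem:lip}.
\end{proof}

\begin{theorem}\label{thm:mts}
Let $|V|=n\ge2$ and $\eps\in(0,1]$, and put $\alpha=3000\cdot122\,n/\eps$. There is a randomized online algorithm for MTS on $(\K^V,D)$ whose trajectory $x$ satisfies
\[
\E\bigl[\serv(x)+\move(x)+D(x_T,y_T)\bigr]\le(1+\eps)\,\serv(y)+\alpha\,\move(y)
\]
for all non-negative cost functions $c_1,\dots,c_T$ and every trajectory $y$.
\end{theorem}

\begin{proof}
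Take $U=V$, $\ell=\|\cdot\|$, $A=122n/\eps$, and $L$ with $2^L\ge\diam V$. Then (A1) follows from (N1) and (N4). Choose $b<L-1$ satisfying (A2).

By translation invariance, $F_*=\min_pF(p,\one_x)$ does not depend on $x$. Applying Lemma~\ref{lem:repair} to a minimizer for $x=\varnothing$ gives a flow $p_0$ with $\pi p_0=\one_\varnothing$ and $F(p_0,\one_\varnothing)=F_*$. Let $w_0$ be the zero function on the single state $\varnothing$. Then $\Lambda(p_0,w_0)=F_*$.

At step $t$, the algorithm does the following, with $B=\Gamma$ and $c=c_t$.
\begin{enumerate}
\item Compute $w_t$ from $w_{t-1}$ by~\eqref{eq:work}.
\item Let $p_t$ attain the minimum in~\eqref{eq:step} for $p=p_{t-1}$ and $w'=w_t$.
\item Sample $x_t$ given $x_{t-1}$ from an optimal coupling of $\pi p_{t-1}$ and $\pi p_t$.
\end{enumerate}
By induction, $x_t$ has law $\pi p_t$. Summing Lemma~\ref{lem:step} over $t$ and using Lemma~\ref{lem:transport} gives
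\[
\E[\serv(x)+\move(x)]+\Lambda(p_T,w_T)\le F_*.
\]
Now apply Lemma~\ref{lem:repair} to $p_T$ and $\mu=\one_{y_T}$. The resulting flow ends entirely at $y_T$, so
\[
\Lambda(p_T,w_T)\ge F(p_T,\one_{y_T})-w_T(y_T)\ge\E\,D(x_T,y_T)+F_*-w_T(y_T).
\]
Finally, \eqref{eq:work} and induction give $w_T(y_T)\le(1+\eps)\serv(y)+\alpha\,\move(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
For $n=1$, matching greedily is optimal. Otherwise, apply Lemma~\ref{lem:red}(ii) to the trajectory of Theorem~\ref{thm:mts}, and take $y$ from Lemma~\ref{lem:red}(i). Since $D(x_T,R_T)\le D(x_T,y_T)+D(y_T,R_T)$, the expected cost is at most
\[
(1+\eps)\serv(y)+\alpha\,\move(y)+D(y_T,R_T)\le(1+\eps)\SOL^{\del}+\alpha\,\SOL^{\con}.\qedhere
\]
\end{proof}

\begin{corollary}
For all positive weights $\omega_1,\dots,\omega_q$, MTS on $\{0,1\}^q$ with distance $\sum_j\omega_j|x_j-y_j|$ has randomized competitive ratio $\Theta(q)$.
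\end{corollary}

\begin{proof}
Let $V$ consist of $q+1$ points on a line with consecutive gaps $\omega_j$. Map an even set to the vector whose $j$-th entry is the parity of the number of its points to the left of gap $j$. This is an isometry from $\K^V$ onto the weighted cube. Theorem~\ref{thm:mts} gives the upper bound, for any initial state by translation. The lower bound is the $\Omega(\log N)$ bound of~\cite{BCR} with $N=2^q$.
\end{proof}

\section{MPMD-Size on an Unknown Metric}\label{sec:unknown}

We now construct a trajectory with $x_t\in\K^{V_t}$ using only distances within $V_t$. Order the locations by first appearance. While at most one location has appeared, $\varnothing$ is the only state and all trajectories pay the same. We discard these steps and assume $|V_1|\ge2$.

Let $\OPT_t$ be the least cost of steps $1,\dots,t$ over all trajectories with $y_j\in\K^{V_j}$ for each $j$. This quantity is non-decreasing and can be computed at step $t$. By Lemma~\ref{lem:red}(i), $\OPT_T$ is at most the cost of any solution.

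\subsection{An Algorithm for Given Estimates}

\begin{lemma}\label{lem:guess}
Let $K$ and $\rho$ be powers of two, where $\rho$ may have a negative exponent. There is an online algorithm $\mathcal A(K,\rho)$ with the following guarantee. If $|V_t|\le K$ and $\OPT_t\le\rho$, then its states in steps $1,\dots,t$ have norm at most $\rho$, and its expected cost in these steps is $O(K\rho)$.
\end{lemma}

\begin{proof}
We use the potential of Section~\ref{sec:known} with
\[
\eps=1,\qquad A=366K,\qquad \alpha=3000A,\qquad \ell(x)=\min\{\|x\|,2\rho\}.
\]
Let $B_t=\{x\in\K^{V_t}:\|x\|\le\rho\}$ and $B_0=\{\varnothing\}$. These sets increase with $t$, and $\ell(x+y)=D(x,y)$ on each of them. A \emph{stage} is a maximal interval of steps in which $V_t$ is constant. There are at most $K$ stages while $|V_t|\le K$.

\smallskip\noindent\emph{Parameters of a stage.}
At the first step $t$ of a stage, put $U=V_t$. For all $i\in\mathbb Z$, let $\bar r_i$ be the expected norm of the $i$-th distribution of Lemma~\ref{lem:noise}. By (N1), $\sum_{i\le j}\bar r_i\le122K2^j$ for every $j$. Let $L$ be the largest integer that does not exceed its previous value, initially $\log_2\rho$, and satisfies $\sum_{i<L}\bar r_i\le\rho$.

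We always have $\rho\le122K2^L$. This holds initially, and whenever $L$ decreases, maximality gives $\rho<\sum_{i\le L}\bar r_i\le122K2^L$. Since $r_i\le\bar r_i$ for $i<L$ and $r_L\le2\rho$, we obtain
\[
\sum_{i=b+1}^L2^{-i}r_i\le122K+244K=A,\qquad \sum_{i=b+1}^Lr_i\le3\rho
\]
for any $b<L-1$. Thus (A1) holds. Choose $b<L-1$, no larger than its previous value, such that (A2) holds and $96AK2^b\le\rho$.

\smallskip\noindent\emph{The algorithm.}
Start with $w_0(\varnothing)=0$. At the beginning of each stage, return to the state $\varnothing$, at cost at most $\rho$. Replace the current flow by the flow $p^\circ$ of the new network that sends everything from the top layer to $(L-1,\varnothing)$ and then down through the copies of $\varnothing$. Keep the function $w_{t-1}$ unchanged. At every step $t$, including the first of the stage, perform the three operations in the proof of Theorem~\ref{thm:mts} with $S=B_{t-1}$ and $B=B_t$. By Lemmas~\ref{lem:transport} and~\ref{lem:step}, the expected cost of these operations is at most the resulting decrease in $\Lambda$.

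\smallskip\noindent\emph{The cost of a reset.}
We claim that a reset increases $\Lambda$ by at most $12\rho$. First, $h(\xi)\le|\xi|+1$ and $|\Gamma|\delta\le1$ give, for every $\mu$,
\begin{equation}\label{eq:reset1}
\Psi(p^\circ,\mu)\le\sum_e\ell_e(p^\circ_e+u_e+s_e)\le2\rho+3\sum_{i=b+1}^Lr_i\le11\rho.
\end{equation}
In particular, the first stage begins with $\Lambda(p^\circ,w_0)=\Psi(p^\circ,\one_\varnothing)\le11\rho$.

For a later stage, mark the quantities of the previous stage by ``old'', and let $\mu\in\Delta(B_{t-1})$. Recall that $b\le b^{\old}$ and $L\le L^{\old}$. For $b^{\old}+2\le i\le L$, property (N3) shows that $\sigma_{i-1}$ is the convolution of $\sigma_{i-1}^{\old}$ with some distribution. The data processing inequality then gives $I_i(\mu)\le I_i^{\old}(\mu)$. Since $I_i\le\ln|\Gamma|\le K$, the terms of $\mathcal I(\mu)$ with $i\le b^{\old}+1$ sum to at most $96AK2^{b^{\old}}\le\rho$. All terms of $\mathcal I^{\old}(\mu)$ are non-negative, so
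\begin{equation}\label{eq:reset2}
\mathcal I(\mu)\le\mathcal I^{\old}(\mu)+\rho.
\end{equation}
From~\eqref{eq:reset1}, \eqref{eq:reset2} and $\Psi^{\old}\ge0$ we get $F(p^\circ,\mu)\le F^{\old}(p_{t-1},\mu)+12\rho$. Subtracting $\langle w_{t-1},\mu\rangle$ and maximizing over $\mu\in\Delta(B_{t-1})$ proves the claim.

\smallskip\noindent\emph{The total cost.}
Summing over steps and stages, the expected cost of steps $1,\dots,t$ is at most $13K\rho-\Lambda(p_t,w_t)$. A trajectory $y$ attaining $\OPT_t$ moves a total distance of at most $\rho$, so $y_j\in B_j$ for all $j\le t$. By~\eqref{eq:work}, $w_t(y_t)\le\alpha\OPT_t\le\alpha\rho$. Since $F\ge0$, we have $\Lambda(p_t,w_t)\ge-\alpha\rho$. The expected cost is therefore at most $(13K+\alpha)\rho=O(K\rho)$.
\end{proof}

\subsection{Removing the Estimates}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
While $\OPT_t=0$, stay at $\varnothing$. This costs nothing, since a trajectory of cost zero never moves. Afterwards, let $K_t$ and $\rho_t$ be the least powers of two with $K_t\ge|V_t|$ and $\rho_t\ge\OPT_t$. Simulate $\mathcal A(K_t,\rho_t)$ from the beginning of the input, and let $x_t$ be its state after step $t$. The same simulation is continued as long as the pair $(K_t,\rho_t)$ is unchanged. This pair depends only on the input, not on the random choices.

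Consider a maximal interval on which the pair equals $(K,\rho)$. Moving to its first state costs at most $2\rho$. By Lemma~\ref{lem:guess}, all other costs in the interval have expectation $O(K\rho)$. The product $K\rho$ at least doubles from one interval to the next, so
\[
\E[\serv(x)+\move(x)]=O(K_T\rho_T)=O(k)\cdot\OPT_T.
\]
Moreover, for any solution $\SOL$, Lemma~\ref{lem:red}(i) gives $\|R_T\|\le\SOL^{\con}$. Hence $D(x_T,R_T)\le\|x_T\|+\|R_T\|\le2\OPT_T+\SOL^{\con}$. Lemma~\ref{lem:red}(ii) now yields an online matching algorithm of expected cost $O(k)(\SOL^{\con}+\SOL^{\del})$ that uses only distances within $V_t$ at step $t$.
\end{proof}

\section{Discussions and Open Problems}\label{sec:open}

With Corollary~\ref{cor:tight} and the deterministic result of~\cite{GSU}, both competitive ratios of MPMD-Size are known up to absolute constants on every $n$-point metric: $\Theta(n)$ with randomization and $\Theta(2^n)$ without. The geometry of the metric affects neither order. By Theorem~\ref{thm:unknown}, knowing the metric in advance does not affect the randomized order either.

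We have not optimized constants, and our algorithms are not efficient: each step solves a saddle-point problem of size exponential in the number of locations. It is open whether the ratio $O(n)$ can be achieved in polynomial time. We also do not know whether $O(m)$ is the right bound in terms of the number of requests alone, since the lower bound in terms of $n$ uses many requests per point.

Finally, Section~\ref{sec:known} relies only on translation invariance and on the noise of Lemma~\ref{lem:noise}. It would be interesting to know whether MTS has randomized ratio $O(q)$ for every translation-invariant metric on $\{0,1\}^q$. The bipartite version of MPMD-Size raised in~\cite{GSU}, where parities no longer describe the state, is another natural target for this approach.

\end{document}
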